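\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage[margin=1.0in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
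\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\DAct}{\mathbf{DA}_{\mathrm{ct}}}
\newcommand{\DN}{\mathrm{DN}_{\mathrm{gm}}}
\newcommand{\Dc}{D^b_{\mathrm{ct}}}
\newcommand{\Dg}{D^b_{\mathrm{geo}}}
\newcommand{\DT}{D^b_{\cT}}
\newcommand{\PT}{\mathrm{Perv}_{\cT}}
\newcommand{\pH}{{}^pH}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\Homint}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\selectlanguage{english}
\title{Nori motivic sheaves as equivariant complexes,\\ integrally and in every characteristic\\
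{\small Faisceaux motiviques de Nori et complexes \'equivariants, \`a coefficients entiers et en toute caract\'eristique}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over subfields of $\CC$ and with rational coefficients, Jacobsen and Terenzi identified the derived category of perverse Nori motives with Ayoub's category of complexes of geometric origin equivariant under the motivic Galois group.
We prove this comparison over every field, for the integral and rational $\ell$-adic realizations, and over subfields of $\CC$ with coefficients in every regular Noetherian ring of finite dimension.
The proof rests on coinduction from injective ind-perverse sheaves.
We also show that the rational Betti comparison is unique, because every autoequivalence of Nori motivic sheaves is $t$-exact.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Sur les sous-corps de $\CC$ et \`a coefficients rationnels, Jacobsen et Terenzi ont identifi\'e la cat\'egorie d\'eriv\'ee des motifs de Nori pervers \`a celle des complexes d'origine g\'eom\'etrique \'equivariants sous le groupe de Galois motivique.
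Nous \'etablissons cette comparaison sur tout corps, pour les r\'ealisations $\ell$-adiques enti\`ere et rationnelle, et sur les sous-corps de $\CC$ \`a coefficients dans tout anneau noeth\'erien r\'egulier de dimension finie.
Nous montrons aussi son unicit\'e dans le cas de Betti rationnel.
\end{abstract}

\selectlanguage{english}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Motivation and goal of the paper}

Voevodsky's category $\DAct(X)$ of constructible motives over a variety $X$ is not known to have a perverse $t$-structure, but there are two ways of extracting from it a category that has one.
Ivorra and Morel~\cite{IM} take the universal abelian category $\cM(X)$ through which the perverse cohomology of the realization factors.
Ayoub~\cite{AyoAnab} lets the motivic Galois group $G$ act on the category $\Dg(X)$ of complexes of geometric origin, and takes homotopy-fixed points.
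Jacobsen and Terenzi~\cite{JT} proved that
\[
D^b(\cM(X)) \simeq \Dg(X)^G
\]
under two hypotheses: the base field is embedded in $\CC$, and the coefficients are rational.
Our goal is to remove both.

\subsection*{History and previous work}

For $X=\Spec(k)$ with $k\subset\CC$, the comparison comes down to Choudhury--Gallauer's isomorphism~\cite{CG} between the motivic Galois groups of Nori and of Ayoub.
The proof in~\cite{JT} starts from this case.
It reaches generic points through Tannaka duality and an exact sequence of motivic fundamental groups which relies on Hodge theory.
It concludes with the six operations on $D^b(\cM(X))$, constructed in~\cite{IM} and~\cite{Ter} by means of Beilinson's gluing functors.
Both hypotheses are used along the way.

With integral coefficients and in characteristic $0$, Ruimy and Tubach~\cite{RT}, building on~\cite{Tub}, defined a third theory $\DN(X,\Z)$ as a category of modules over an algebra in \'etale motives.
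They left open whether it is the derived category of its perverse heart.

In positive characteristic the motivic Galois group is replaced by a groupoid.
Ayoub~\cite{AyoWeil} proved that the derived Hopf algebroid of $\ell$-adic cohomology is connective, and this theorem is an essential input for us.

\subsection*{Main results}

We use motives with coefficients in a ring $A$ and sheaves with coefficients in a ring $\Lambda$, in either of two settings.
\begin{enumerate}
\item[(B)] The field $k$ is embedded in $\CC$, the ring $A=\Lambda$ is any commutative regular Noetherian ring of finite Krull dimension, and $R$ is the Betti realization.
\item[(L)] The field $k$ is arbitrary, $\ell$ is a prime invertible in $k$, the pair $(A,\Lambda)$ is $(\Z,\Z_\ell)$ or $(\Q,\Q_\ell)$, and $R$ is the $\ell$-adic realization on $X_{\bar k}$.
\end{enumerate}
Let $\cM(X;A)$ be the universal abelian factorization of $\pH^0\circ R$ on $\DAct(X;A)$.
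Let $G$ be the classical motivic Galois groupoid of $R$, which is a group scheme in setting (B).

\begin{thm*}[Thm.~\ref{thm:comp}, Cor.~\ref{cor:main}]
In settings \textup{(B)} and \textup{(L)}, for every $k$-variety $X$, there is a canonical equivalence of stable $\infty$-categories
\[
D^b(\cM(X;A)) \xrightarrow{\ \sim\ } \Dg(X;\Lambda)^G .
\]
The right-hand side carries the six operations, compatibly with those on motives and on sheaves.
\end{thm*}

The theorem of~\cite{JT} is the case $\Lambda=\Q$ of (B); our proof does not use it.
The statement fails for every Noetherian ring that is not regular (Remark~\ref{rem:sharp}).

The idea is to pass to ind-objects, where two right adjoints become available.
One is the right adjoint $R_*$ of the realization.
The other is coinduction, the right adjoint $\omega_*$ of the functor $\omega$ that forgets the equivariant structure.
Write $\tR$ for the equivariant lift of $R$.
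The connectivity of the motivic Hopf algebroid implies that coinduced perverse sheaves come from ind-motives:

\begin{prop*}[Prop.~\ref{prop:coind}]
For every ind-perverse sheaf $K$ of geometric origin, $\pH^0(\tR R_*K)=\omega_*K$.
\end{prop*}

To control morphisms we take $K$ injective, and use the following form of Beilinson's equivalence.
We deduce it from Artin vanishing, without nearby cycles, so integral coefficients cause no difficulty.

\begin{prop*}[Prop.~\ref{prop:inj}]
If $I$ is injective among ind-perverse sheaves of geometric origin, then $\Hom(K,I)=\Hom(\pH^0K,I)$ for every complex $K$ of geometric origin.
\end{prop*}

Every equivariant perverse sheaf embeds in some $\omega_*I$.
By the two propositions, $\omega_*I$ is acyclic, it comes from an ind-motive, and every morphism into it from the perverse cohomology of a motive comes from a morphism of ind-motives.
The theorem follows from these three properties.

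As a first application, we answer the question of Ruimy and Tubach over subfields of $\CC$.

\begin{thm*}[Thm.~\ref{thm:RT}]
For every variety $X$ over a subfield of $\CC$, there are $t$-exact equivalences
\[
D^b(\cM(X;\Z))\simeq \Dg(X;\Z)^G\simeq \DN(X,\Z).
\]
\end{thm*}

Our last result concerns the setting of~\cite{JT}.
It is shown there that $t$-exact autoequivalences of Nori motivic sheaves are trivial, and it is left open whether $t$-exactness is automatic.

\begin{thm*}[Thm.~\ref{thm:unique}]
In setting \textup{(B)} with $\Lambda=\Q$, every autoequivalence of the six functor formalism $X\mapsto D^b(\cM(X;\Q))$ is $t$-exact.
Hence the comparison equivalence is unique up to isomorphism.
\end{thm*}

\subsection*{Related work and open questions}

The description of sheaves of geometric origin as modules in motives is due to Cisinski--D\'eglise~\cite[\S~17.1]{CD19} and Ayoub~\cite[\S~1.6]{AyoAnab}; the latter reference also studies their $t$-structures in the Betti case.
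Beilinson's equivalence~\cite{Bei} for rational Betti sheaves of geometric origin is discussed in~\cite[\S~4.3]{JT} and proved in detail in~\cite{Pham}.
Our induction through fibrations in curves is modelled on those of~\cite{Bei} and~\cite{Nori}.

One expects $\tR\colon\DAct(X;\Q)\to\Dg(X)^G$ to be an equivalence.
This would give the motivic $t$-structure, and we do not prove it.
Nor do we prove that the derived motivic Galois groupoid is classical, or that $\cM(X;\Q)$ is independent of $\ell$ in positive characteristic.

\subsection*{Structure of the paper}

Section~\ref{sect:geo} isolates three conditions on a six functor formalism with a realization, and verifies them for Voevodsky motives.
Sections~\ref{sect:bei}--\ref{sect:comp} use nothing else about motives.
They treat Beilinson's equivalence, equivariant complexes, and the comparison theorem, in this order.
Section~\ref{sect:appl} contains the applications.

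\section*{Notation and conventions}
\addcontentsline{toc}{section}{Notation and conventions}

\subsection*{Algebraic geometry}
\begin{itemize}
\item We fix an algebraic closure $\bar k$ of $k$, taken inside $\CC$ in setting (B).
\item A \emph{variety} is a separated $k$-scheme $X$ of finite type; its structural morphism is $a_X$.
\item We call $X$ \emph{essentially smooth} if $(X_{\bar k})_{\mathrm{red}}$ is smooth. Every variety has an essentially smooth dense open subset.
\end{itemize}

\subsection*{Sheaves}
\begin{itemize}
\item In setting (B), $\Dc(X)=\Dc(X;\Lambda)$ is the $\infty$-category of bounded complexes of $\Lambda$-modules on $X(\CC)$ which have finitely generated stalk cohomology and are constructible for a stratification defined over $k$.
In setting (L), it is the bounded constructible $\ell$-adic category of $X_{\bar k}$.
In both cases $\Dc(k)$ consists of the perfect complexes of $\Lambda$-modules.
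\item A \emph{sheaf} is an object of the ordinary heart of $\Dc(X)$. We write $H^q$ for ordinary and $\pH^q$ for perverse cohomology. The \emph{support} of a complex is the smallest closed subset of $X$ outside which it vanishes.
\item For a closed point $x\in X$ we put $s_x:=a_{x,*}x^*$. This is the sum of the stalks at the $\bar k$-points over $x$.
\end{itemize}
We use the following standard facts; see~\cite[\S\S~2.2, 4.0, 4.1]{BBDG} and~\cite[Ch.~2, 3]{Achar}.
\begin{enumerate}
\item[(F1)] The ordinary and perverse hearts are Noetherian. A complex $K$ lies in perverse degrees $\le0$ if and only if $\dim\supp H^qK\le -q$ for all $q$.
\item[(F2)] (Artin vanishing.) If $f$ is affine, $f_*$ is right and $f_!$ is left perverse $t$-exact. The functor $f_*$ is perverse $t$-exact if $f$ is finite, and so is $j_!$ if $j$ is an affine open immersion.
\item[(F3)] For each $K\in\Dc(X)$ there is an $N$ such that $\Hom(K,F[q])=0$ for all sheaves $F$ and all $q>N$.
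\end{enumerate}

\subsection*{Stable categories}
\begin{itemize}
\item Degrees are cohomological, and \emph{connective} means concentrated in degrees $\le 0$. Tensor products are derived. We write $\map$ for mapping spectra and put $\Gamma:=\map(\one,-)$.
\item Let $\cD$ be a small stable $\infty$-category with a bounded $t$-structure. Then $\Ind\cD$ has a right complete $t$-structure compatible with filtered colimits, with heart the Grothendieck category $\Ind(\cD^\heartsuit)$; see~\cite[Lem.~C.2.4.3]{SAG}. If $\cD^\heartsuit$ is Noetherian, each object of $\Ind(\cD^\heartsuit)$ is the filtered union of its subobjects lying in $\cD^\heartsuit$.
\item A functor and its extension to ind-objects have the same name.
\end{itemize}

\section{Voevodsky motives and sheaves of geometric origin}\label{sect:geo}

In this section we collect what we need about motives.
We work with a general six functor formalism where possible, because a second example will appear in Section~\ref{sect:appl}.

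\subsection{Realizations and modules}

\begin{defn}
A \emph{realized formalism} is a pair $(\cT,R)$ as follows.
\begin{itemize}
\item $\cT$ is a six functor formalism on varieties, with values in small idempotent-complete stable symmetric monoidal $\infty$-categories, such that every object of $\cT(k)$ is dualizable.
\item $R\colon\cT\to\Dc$ is an exact symmetric monoidal natural transformation commuting with the six operations.
\end{itemize}
We let $\DT(X)\subset\Dc(X)$ be the thick subcategory generated by the image of $R$.
These subcategories are stable under the six operations.
\end{defn}

\begin{ex}\label{ex:motivic}
Let $\DA(X;A)$ be the category of \'etale motives, and let $\DAct(X;A)$ be the thick subcategory generated by the Tate twists of motives of smooth $X$-varieties.
Together with the Betti or $\ell$-adic realization, it is a realized formalism.
See~\cite{AyoThesis,AyoBetti,AyoEtale} and~\cite[\S\S~6.2, 7.2]{CD16} for the operations and realizations, and~\cite[Lem.~1.12]{AyoWeil} for dualizability.
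We call it the \emph{motivic formalism}.

In this case we write $\Dg(X;\Lambda)$ for $\DT(X)$ and call its objects \emph{geometric}.
Tate twists are trivial in $\Dc$, so $\Dg(X;\Lambda)$ is generated by the complexes $p_!\Lambda$ for all morphisms $p\colon W\to X$.
By compactification, proper morphisms suffice, so this is the category considered in~\cite{AyoAnab,JT}.
\end{ex}

\begin{nota}
For a realized formalism we put
\[
\cC(X):=\Ind\cT(X),\qquad \cS(X):=\Ind\DT(X).
\]
Thus $\cS(k)=D(\Lambda)$.
The functor $R\colon\cC(X)\to\cS(X)$ preserves compact objects, so its right adjoint $R_*$ preserves colimits.
We consider the commutative algebras
\[
\cB:=R_*\Lambda\in\cC(k),\qquad \cH:=R\cB\in D(\Lambda).
\]
We let $\cC(k)$ act on $\cC(X)$ through $a_X^*$, which we omit from the notation.
\end{nota}

Any colimit-preserving adjoint of a colimit-preserving $\cC(k)$-linear functor is again $\cC(k)$-linear.
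Indeed, the projection maps are invertible on dualizable objects, and these generate $\cC(k)$ under colimits.
Consequently $f^*$, $f_*$, $f_!$, $f^!$, $R_*$ and $\Homint(M,-)$ for $M\in\cT(X)$ all preserve colimits and are $\cC(k)$-linear.

\begin{prop}[cf.~{\cite[\S~17.1]{CD19}, \cite[\S~1.6]{AyoAnab}}]\label{prop:modules}
The functor
\[
\Mod_\cB(\cC(X))\to\cS(X),\qquad M\mapsto RM\otimes_{R\cB}\Lambda,
\]
is a symmetric monoidal equivalence, natural in $X$.
\end{prop}

\begin{proof}
It preserves colimits, and sends the compact generators $\cB\otimes M$, for $M\in\cT(X)$, to the compact generators $RM$.
Given $M,M'\in\cT(X)$, put $N:=a_{X,*}\Homint(M,M')$.
Linearity gives
\[
\map_\cB(\cB\otimes M,\cB\otimes M')=\Gamma(\cB\otimes N)=\Gamma(R_*RN)=RN=\map(RM,RM').\qedhere
\]
\end{proof}

From now on we identify the two categories.
Then $R=\cB\otimes-$, the functor $R_*$ forgets the module structure, and $\cH=\Gamma(\cB\otimes\cB)$.
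For $X=\Spec(k)$ the equivalence is $\Gamma$.
The functor $f^*$ on $\cS$ is induced by $f^*$ on $\cC$.
By passage to adjoints the same holds for $f_*$ and for extension by zero, hence for $f_!$ and $f^!$.

\subsection{Admissible formalisms}

\begin{defn}
A realized formalism is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] Each $\DT(X)$ is stable under the ordinary truncation functors.
\item[(A2)] If $X$ is irreducible and $F\in\DT(X)$ is a sheaf, then on some dense open subset $U$ the sheaf $F$ is a quotient of a local system $L\in\DT(U)$ with free stalks.
\item[(A3)] The complex $\cH$ is connective, and $H^0\cH$ is flat over $\Lambda$.
\end{enumerate}
\end{defn}

Under (A1), $\DT(X)$ is also stable under perverse truncations.
On the components of a suitable dense open subset, the perverse truncations of a given complex are ordinary truncations.
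The gluing formula of~\cite[Thm.~1.4.10]{BBDG} and Noetherian induction then give the claim.
We write $\PT(X)$ for the perverse heart, which is Noetherian by (F1).

\begin{lem}\label{lem:stalks}
Let $\cD\subset\Dc(X)$ be a thick subcategory stable under ordinary truncations.
An object $K\in\Ind\cD$ lies in ordinary degrees $\le0$ (resp.\ $\ge0$) if and only if every $s_xK$ does.
\end{lem}

\begin{proof}
The functors $s_x$ are $t$-exact.
A non-zero object of $\Ind(\cD^\heartsuit)$ contains a non-zero sheaf, so it is detected by some $s_x$.
It remains to see that an object with no cohomology is zero.
By right completeness it lies in degrees $\le -m$ for every $m$, so it vanishes by (F3).
\end{proof}

The rest of the section proves the following result.

\begin{thm}\label{thm:adm}
In settings \textup{(B)} and \textup{(L)}, the motivic formalism is admissible.
\end{thm}

\subsection{Truncations of complexes of geometric origin}

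\begin{lem}\label{lem:field}
Conditions \textup{(A1)} and \textup{(A2)} hold for $\Lambda=\Q$ in \textup{(B)} and for $\Lambda=\Q_\ell$ in \textup{(L)}.
\end{lem}

\begin{proof}
Condition (A2) is clear.
For (A1), by localization and Noetherian induction, it suffices to show that the cohomology sheaves of a geometric complex on an integral variety $X$ are geometric on a dense open subset.

Call a sheaf on $X$ \emph{good} if, on some essentially smooth dense open subset, it is a local system whose simple subquotients are geometric.
Simple local systems stay simple when such a subset is shrunk, so good sheaves form a Serre subcategory.
The complexes with good cohomology therefore form a thick subcategory.
We show that it contains $p_!\Lambda$ for every $p\colon W\to X$, by induction on the dimension of the generic fibre $W_\eta$.
The case $W_\eta=\emptyset$ is trivial.

By localization and induction, the claim only depends on a dense open subset of $W_\eta$, and we may assume $W_\eta$ integral.
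By~\cite[Thm.~4.1, Rem.~4.2]{dJ}, some dense open $V\subset W_\eta$ has a finite flat cover $V'$ which is dense open in a smooth projective variety over a finite extension of $k(X)$.
The trace makes $\Lambda_V$ a summand of the direct image of $\Lambda_{V'}$.
After spreading out and shrinking $X$, we may thus assume that $p=e\circ g$, where $g$ is smooth projective, $e$ is a composite of finite radicial and finite \'etale surjections, and $X$ is essentially smooth.

By Deligne's theorems, $g_*\Lambda\simeq\bigoplus_q H^q(g_*\Lambda)[-q]$ (\cite{Del68}, \cite[Thm.~4.1.1]{Del80}), and each $H^q(g_*\Lambda)$ is a semisimple local system (\cite[Thm.~4.2.6]{Del71}, \cite[Cor.~3.4.13]{Del80}).
The functor $e_*$ preserves both properties, since $\Lambda$ has characteristic $0$.
Hence each simple subquotient of $H^q(p_*\Lambda)$ is a summand of $p_*\Lambda[q]$, and so is geometric.
\end{proof}

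\begin{lem}\label{lem:integral}
Conditions \textup{(A1)} and \textup{(A2)} hold for $\Lambda=\Z$ in \textup{(B)} and for $\Lambda=\Z_\ell$ in \textup{(L)}.
\end{lem}

\begin{proof}
Let $F$ be a local system on a variety $U$, killed by an integer $m\neq0$.
Its total space is a finite \'etale cover of $U_{\bar k}$ (by Riemann's existence theorem in setting (B)), and descends to a finite separable extension of $k$.
This gives a finite \'etale morphism of $k$-varieties $e\colon U'\to U$ and a surjection
\begin{equation}\label{eq:cover}
e_*(\Lambda/m)\twoheadrightarrow F .
\end{equation}
Iterating, we get exact sequences $0\to F'\to F_{n-1}\to\dots\to F_0\to F\to0$ with all $F_i$ geometric.
For large $n$ the resulting class in $\Hom(F,F'[n])$ vanishes by (F3), so $F$ is a summand of the complex $F_\bullet$.
Thus $F$ is geometric.
By d\'evissage, so is every complex in $\Dc(X)$ with torsion cohomology.

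We claim that $K\in\Dc(X)$ is geometric if and only if its rationalization $K_\Q$ is.
This implies (A1), by Lemma~\ref{lem:field}.
Suppose that $K_\Q$ is geometric.
Rationalization tensors all Hom groups with $\Q$, so $K_\Q$ is a retract of $K'_\Q$ for some geometric $K'$.
Choose $u\colon K\to K'$ and $v\colon K'\to K$ with $vu=m$ for some integer $m\ne0$.
Let $K''$ be the cofibre of $(u,-m)\colon K\to K'\oplus K$.
It is an extension of $K/m$ by $K'$, hence geometric.
The map $(v,1)$ induces a retraction of $K\to K''$, so $K$ is geometric.
The converse is clear.

For (A2), let $F$ be a geometric local system and let $m\neq0$ kill its torsion.
Choose a surjection $e_*\Lambda\to F/mF$, using~\eqref{eq:cover}.
The fibre product $L:=F\times_{F/mF}e_*\Lambda$ is geometric and surjects onto $F$.
It is an extension of $e_*\Lambda$ by the torsion-free sheaf $mF$, so its stalks are free.
\end{proof}

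\begin{lem}\label{lem:regular}
Conditions \textup{(A1)} and \textup{(A2)} hold in setting \textup{(B)} for every $\Lambda$.
\end{lem}

\begin{proof}
For $K,K'\in\Dc(X;\Z)$ we have $\map(K\otimes\Lambda,K'\otimes\Lambda)=\map(K,K')\otimes\Lambda$, because the six operations on constructible complexes commute with extension of scalars.
Hence the functor
\[
\Mod_\Lambda(\Ind\Dg(X;\Z))\to\Ind\Dc(X;\Lambda)
\]
is fully faithful, with image $\Ind\Dg(X;\Lambda)$.
Give its source the ordinary $t$-structure detected by forgetting the $\Lambda$-action.
The functor commutes with every $s_x$, so it is $t$-exact by Lemmas~\ref{lem:stalks} and~\ref{lem:integral}.
The truncations of a geometric complex therefore lie in $\Ind\Dg(X;\Lambda)\cap\Dc(X;\Lambda)=\Dg(X;\Lambda)$.
This proves (A1).

A geometric sheaf $F$ of $\Lambda$-modules corresponds to a module whose underlying object is a filtered union of geometric sheaves $F_i$ of abelian groups.
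Since $F$ is Noetherian, some map $H^0(F_i\otimes\Lambda)\to F$ is surjective.
Condition (A2) for $F$ now follows from (A2) for $F_i$.
\end{proof}

\subsection{The motivic Hopf algebroid}

With rational coefficients, (A3) is a theorem of Ayoub.

\begin{thm}[{\cite[Cor.~2.105]{AyoHopf}, \cite[\S~7]{AyoWeil}}]\label{thm:ayoub}
For the motivic formalism with $A=\Q$, in either setting, $\cH=\Gamma(\cB\otimes\cB)$ is connective.
\end{thm}

We pass to other coefficients by rigidity (\cite[Thm.~4.1]{AyoEtale}, \cite[\S\S~5.4--5.5]{CD16}), as in~\cite[\S~1.4]{AyoAnab}.
Rigidity identifies torsion objects of $\DA(k;\Z)$ with complexes of discrete torsion Galois modules prime to the characteristic.
The realization then becomes the underlying complex.

\begin{lem}\label{lem:coeff}
For every commutative ring $A'$, we have $\Mod_{A'}(\Ind\DAct(k;\Z))\simeq\Ind\DAct(k;A')$.
\end{lem}

\begin{proof}
Compare mapping spectra between the generators, which are dualizable.
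It suffices to show that, for $N\in\DAct(k;\Z)$ and every abelian group $P$, the map $\Gamma(N)\otimes P\to\Gamma(N\otimes P)$ computed in $\DA(k;\Z)$ is invertible.
We may assume $P$ free, and treat $N\otimes\Q$ and $N\otimes\Q/\Z$ in place of $N$.
In the first case, the unit of $\DA(k;\Q)$ is compact.
In the second, $N\otimes\Q/\Z$ is a bounded complex of Galois modules, and Galois cohomology commutes with sums of uniformly bounded complexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Only (A3) remains.
Suppose first that $A=\Z$.
By Lemma~\ref{lem:coeff}, extending the coefficients of the adjunction $(R,R_*)$ to $A'$ replaces $\cH$ by $\cH\otimes A'$.
In particular $\cH\otimes\Q$ is connective, by Theorem~\ref{thm:ayoub}.

Let $\cU:=\colim_{k'}a_{k',*}\one\in\cC(k)$, where $k'\subset\bar k$ runs over the finite separable extensions of $k$.
Then $R\cU$ is a torsion-free $\Lambda$-module placed in degree $0$.
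Evaluation at the inclusions $k'\subset\bar k$ gives a map $R\cU\to\Lambda$, hence a map $\cU\to\cB$.
Let $r$ be a prime that is not invertible in $\Lambda$, and let $N\in\DAct(k;\Z)$.
By rigidity,
\[
\Gamma(N\otimes\cU)/r=\colim_{k'}\mathrm{R}\Gamma(k'_{\text{\'et}},N/r)\xrightarrow{\ \sim\ }RN/r=\Gamma(N\otimes\cB)/r .
\]
Hence $\cU/r\simeq\cB/r$.
The cofibre $Q$ of $R\cU\to\cH$ therefore equals $Q\otimes\Q$, which is connective.
So $\cH$ is connective.
Moreover $H^{-1}(\cH/r)=H^{-1}(R\cU/r)=0$, so $H^0\cH$ has no $r$-torsion.
It is thus flat over $\Lambda$, which is $\Z$ or $\Z_\ell$.

Connectivity, together with flatness of $H^0$, is preserved by $-\otimes A'$.
This gives all the other cases.
\end{proof}

\section{Beilinson's equivalence}\label{sect:bei}

Until the end of Section~\ref{sect:comp}, we fix an admissible formalism $(\cT,R)$.
The present section uses only (A1) and (A2), and proves the following statement.

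\begin{prop}\label{prop:inj}
Let $I$ be an injective object of $\Ind\PT(X)$.
For every $K\in\cS(X)$, the map $\Hom(K,I)\to\Hom(\pH^0K,I)$ is bijective.
\end{prop}

\begin{defn}
Let $\cD$ be a small stable $\infty$-category with a bounded $t$-structure.
An object $E\in\Ind\cD$ is \emph{flabby} if $\Hom(P,E[q])=0$ for all $P\in\cD^\heartsuit$ and all $q>0$.
\end{defn}

By d\'evissage, the same vanishing then holds for all $P\in\cD^{\ge0}$.
We will show that flabby objects are connective, first at generic points and then in general.

\subsection{Generic points of affine spaces}

\begin{nota}
Let $\cD_d:=\colim_U\DT(U)$, where $U$ runs over the dense open subsets of $\Aff^d$.
We give $\cD_d$ and $\cS_d:=\Ind\cD_d$ the \emph{ordinary} $t$-structure.
We write $\eta^*\colon\cS(U)\to\cS_d$ for the canonical functors.
For $L\in\DT(U)$ and $E\in\cS(U)$ we have
\begin{equation}\label{eq:germs}
\Hom(\eta^*L,\eta^*E)=\colim_{V\subset U}\Hom(L|_V,E|_V),
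\end{equation}
because both sides commute with filtered colimits in $E$ and agree for compact $E$.
We may restrict the colimit to affine $V$.
\end{nota}

\begin{lem}\label{lem:generic}
Every flabby object of $\cS_d$ is connective.
\end{lem}

\begin{proof}
For $d=0$ we have $H^qE=\Hom(\Lambda,E[q])$.
Let $d>0$, and let $p\colon\Aff^d\to\Aff^{d-1}$ be a coordinate projection.
It induces a $t$-exact functor $p^*\colon\cS_{d-1}\to\cS_d$ preserving compact objects.
The right adjoint $p_*$ is thus left $t$-exact and preserves colimits.
By~\eqref{eq:germs}, for a sheaf $F\in\DT(U)$,
\[
p_*\eta^*F=\colim_{V\subset U\text{ affine}}\eta^*(p|_V)_*(F|_V).
\]
The complex $F[d]$ lies in perverse degrees $\le0$, and by (F2) so does $(p|_V)_*(F|_V)[d]$.
Each term of the colimit therefore lies in degrees $\le1$.
Hence $p_*$ sends $\cS_d^{\le0}$ into $\cS_{d-1}^{\le1}$.
Applying $p_*$ to the triangle $\tau^{<q}K\to K\to\tau^{\ge q}K$, we obtain for every $K\in\cS_d$ a surjection
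\begin{equation}\label{eq:edge}
H^q(p_*K)\twoheadrightarrow H^0(p_*H^qK).
\end{equation}

Let $E\in\cS_d$ be flabby, and let $L\in\cD_d^\heartsuit$ be a local system with free stalks.
The functor $L\otimes p^*(-)$ is $t$-exact, so its right adjoint sends $E$ to a flabby object $p_*(L^\vee\otimes E)$.
This object is connective by induction.
For $q>0$, the surjection~\eqref{eq:edge} gives $H^0p_*(L^\vee\otimes H^qE)=0$, and hence $\Hom(L,H^qE)=0$.
By (A2), the objects $L$ generate the heart of $\cS_d$.
So $H^qE=0$.
\end{proof}

\subsection{General varieties}

\begin{lem}\label{lem:support}
If $F$ is a sheaf on $X$, the support of ${}^p\tau^{<d}F$ has dimension $<d$.
\end{lem}

\begin{proof}
Put $K:={}^p\tau^{<d}F$, and suppose that its support has a component of dimension $e\ge d$.
After shrinking $X$, we may assume that the support is non-empty and essentially smooth of pure dimension $e$, and that the $H^qK$ are local systems on it.
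By (F1), $K$ lies in ordinary degrees $<d-e\le0$.
Hence the canonical map $K\to F$ is zero.
But it induces an isomorphism on $\pH^q$ for all $q<d$.
So $K=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:flabby}
For the perverse $t$-structure, every flabby object $E\in\cS(X)$ is connective.
\end{lem}

\begin{proof}
By (F2), restriction to an affine open subset preserves flabbiness.
So we may assume $X$ affine.
Suppose that the conclusion fails.
Among all $q>0$ and all non-zero subobjects $P\subset\pH^qE$ lying in $\PT(X)$, choose a pair $(q_0,P)$ for which $d:=\dim\supp P$ is maximal.
By Noether normalization, there is a morphism $\pi\colon X\to\Aff^d$ whose restriction to $\supp P$ is finite.
Put
\[
\Phi:=\eta^*\pi_*[-d]\colon\cS(X)\to\cS_d .
\]
This functor preserves colimits, and it is right $t$-exact by (F2).
We show that $\Phi E$ is flabby but not connective, which contradicts Lemma~\ref{lem:generic}.

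Let $L\in\DT(U)$ be a sheaf on a dense open subset $U\subset\Aff^d$.
For affine open $V\subset U$, let $j_V\colon\pi^{-1}(V)\to X$ be the inclusion.
By~\eqref{eq:germs},
\[
\Hom(\eta^*L,\Phi E[q])=\colim_V\Hom\bigl(j_{V,!}\,\pi^*(L|_V)[d],E[q]\bigr).
\]
By Lemma~\ref{lem:support}, the support of ${}^p\tau^{<d}\pi^*L$ does not dominate $\Aff^d$.
So for small $V$ the complex $\pi^*(L|_V)[d]$ lies in perverse degrees $\ge0$, and by (F2) so does its extension by zero.
The colimit thus vanishes for $q>0$, and $\Phi E$ is flabby.

Next, let $P'\in\PT(X)$ have support of dimension $\le d$.
This support is finite over a dense open subset of $\Aff^d$, so $\Phi P'$ lies in the heart by (F2).
The same then holds for filtered unions of such objects.
By the choice of $d$, this applies to $\pH^qE$ for all $q>0$, and to $\pH^{q_0}E/P$.
Since ${}^p\tau^{>0}E$ is the colimit of its bounded truncations, we get
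\[
H^{q_0}(\Phi E)=H^{q_0}(\Phi\,{}^p\tau^{>0}E)=\Phi(\pH^{q_0}E)\supset\Phi P .
\]
The stalks of $\pi_*P$ are the sums of the stalks of $P$ along the fibres, so $\pi_*P$ has support of dimension $d$.
Hence $\Phi P\ne0$, and $\Phi E$ is not connective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
The functor $K\mapsto\Hom(\pH^0K,I)$ is cohomological and sends sums to products.
By Brown representability, it is represented by some $E\in\cS(X)$.
By construction $E$ lies in perverse degrees $\ge0$, satisfies $\pH^0E=I$, and is flabby.
Lemma~\ref{lem:flabby} gives $E=I$.
\end{proof}

\section{Equivariant complexes under the Galois groupoid}\label{sect:equiv}

We give Ayoub's construction of homotopy-fixed points in a cosimplicial form, which applies to groupoids.
We then construct the perverse $t$-structure and compute coinduced objects.

\subsection{The action on constructible complexes}

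\begin{constr}\label{constr:G}
Consider the cosimplicial algebra $\cB^{[n]}:=\cB^{\otimes(n+1)}$ in $\cC(k)$, and put
\[
\cH^{[n]}:=\Gamma(\cB^{[n]}),\qquad \cO^{[n]}:=H^0\cH^{[n]} .
\]
Thus $\cH^{[0]}=\Lambda$ and $\cH^{[1]}=\cH$.
Each vertex $i\in[n]$ makes $\cB^{[n]}$ a $\cB$-algebra, and Proposition~\ref{prop:modules} gives $\cB^{[n]}=\cB\otimes_{\Lambda,i}\cH^{[n]}$.
For every map $[m]\to[n]$, the cofaces $d^0$ induce an equivalence
\begin{equation}\label{eq:segal}
\cB^{[m+1]}\otimes_{\cB^{[m]}}\cB^{[n]}\simeq\cB^{[n+1]} .
\end{equation}
Since $\Gamma$ is a monoidal equivalence on $\cB$-modules, the same holds for $\cH^{[\bullet]}$.
Taking $m=0$ and using (A3), we see that each $\cH^{[n]}$ is connective and that $d^0\colon\cO^{[n]}\to\cO^{[n+1]}$ is flat.
By symmetry, all cofaces of $\cO^{[\bullet]}$ are flat.
It follows that~\eqref{eq:segal} holds for $\cO^{[\bullet]}$ too.
So $\Spec\cO^{[\bullet]}$ is the nerve of a flat affine groupoid
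\[
G:=\Spec H^0\cH\rightrightarrows\Spec\Lambda ,
\]
the \emph{Galois groupoid} of $(\cT,R)$.

The truncation maps $\cH^{[n]}\to\cO^{[n]}$ define a cosimplicial algebra
\[
\cE^{[n]}:=\cB^{[n]}\otimes_{\cH^{[n]}}\cO^{[n]} .
\]
We have $\cE^{[n]}=\cB\otimes_{\Lambda,i}\cO^{[n]}$ for every vertex $i$, so~\eqref{eq:segal} also holds for $\cE^{[\bullet]}$.
Put
\[
\cS^{[n]}(X):=\Mod_{\cE^{[n]}}(\cC(X)),\qquad \cS(X)^G:=\lim_{[n]\in\Delta}\cS^{[n]}(X).
\]
Since $\cE^{[0]}=\cB$, the realization factors through colimit-preserving symmetric monoidal functors
\[
\cC(X)\xrightarrow{\ \tR\ }\cS(X)^G\xrightarrow{\ \omega\ }\cS(X),\qquad \tR M:=\cE^{[\bullet]}\otimes M,\quad \omega(K^\bullet):=K^0 .
\]
The functor $\omega$ is conservative.
Finally, we put $\DT(X)^G:=\omega^{-1}(\DT(X))$.
\qed
\end{constr}

\begin{rem}
For the motivic formalism in setting (B), the construction is $\Lambda$-linear, so $G$ is a flat affine group scheme over $\Lambda$.
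For $\Lambda=\Q$ it is Ayoub's classical motivic Galois group, and $\cE^{[\bullet]}=\cB\otimes\cO(G^\bullet)$ encodes its action on the Betti algebra.
In~\cite[\S~4.1]{JT}, homotopy-fixed points are defined as a limit over the affine points of the classifying prestack of $G$.
This prestack is the geometric realization of $G^\bullet$, so that limit agrees with ours.
\end{rem}

\begin{prop}\label{prop:six}
The categories $\DT(X)^G$ carry the six operations, and the functors $\tR\colon\cT(X)\to\DT(X)^G$ and $\omega$ commute with them.
\end{prop}

\begin{proof}
A colimit-preserving $\cC(k)$-linear functor $\cC(X)\to\cC(Y)$ induces functors on $\cE^{[n]}$-modules which commute with extension of scalars.
It therefore induces a functor $\cS(X)^G\to\cS(Y)^G$ commuting with $\tR$ and $\omega$.
This construction respects composition and linear natural transformations.
It applies to $f^*$, $f_*$, $f_!$, $f^!$, and to their adjunctions and exchange maps.
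The resulting functors preserve $\DT(-)^G$, since they commute with $\omega$.
So does the tensor product.

Let $K^\bullet,L^\bullet\in\DT(X)^G$.
Each $K^n$ lies in the thick subcategory generated by the objects $\cE^{[n]}\otimes M$ with $M\in\cT(X)$.
As $\Homint(M,-)$ is linear and preserves colimits, $\Homint(K^n,-)$ commutes with extension of scalars.
Hence the objects $\Homint(K^n,L^n)$ define an object of $\DT(X)^G$, which is an internal Hom.
The remaining axioms and compatibilities assert that certain maps are invertible, and they can be checked after applying $\omega$.
\end{proof}

\subsection{The perverse $t$-structure}

From now on, $\cS(X)$ carries the perverse $t$-structure unless we say otherwise.

\begin{lem}\label{lem:bimodule}
Let $\cI$ be a $\cB\otimes\cB$-module in $\cC(k)$ such that $\Gamma(\cI)$ is connective.
Then the endofunctor $T:=\cI\otimes_\cB-$ of $\cS(X)$ is right $t$-exact.
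\end{lem}

Here the tensor product is formed with one of the two actions of $\cB$, and the result is a module through the other.

\begin{proof}
The functor $T$ preserves colimits.
It commutes with $f^*$ and $f_*$, because these are $\cC(k)$-linear and preserve colimits.
Over $\Spec(k)$ it sends $\Lambda$ to $\Gamma(\cI)$, so it is right $t$-exact there.
Since it commutes with every $s_x$, Lemma~\ref{lem:stalks} shows that $T$ is right $t$-exact for the ordinary $t$-structure on every variety.

By (F1), the perverse connective part of $\cS(X)$ is generated under colimits and extensions by the objects $i_*K[\dim Z]$, where $i\colon Z\to X$ is a closed immersion and $K\in\cS(Z)$ is connective for the ordinary $t$-structure.
The functor $T$ preserves this class of objects.
\end{proof}

For a vertex $i\in[n]$, let $v_i^*\colon\cS(X)\to\cS^{[n]}(X)$ be extension of scalars, and let $v_{i,*}$ be its right adjoint.

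\begin{prop}\label{prop:t-str}
Each $\cS^{[n]}(X)$ has a $t$-structure for which all the functors $v_i^*$ and $v_{i,*}$ are $t$-exact.
The category $\cS(X)^G$ has a $t$-structure for which $\omega$ is $t$-exact.
It is compatible with filtered colimits, and restricts to a bounded $t$-structure on $\DT(X)^G$.
\end{prop}

\begin{proof}
The vertex $i$ identifies $\cS^{[n]}(X)$ with $\Mod_{\cO^{[n]}}(\cS(X))$.
This gives a $t$-structure detected by $v_{i,*}$, whose connective part is generated under colimits by $v_i^*(\cS(X)^{\le0})$.
The functor $v_i^*$ is $t$-exact for it, because $\cO^{[n]}$ is flat over $\Lambda$.

For any two vertices $i$ and $j$, the functor $v_{j,*}v_i^*=\cE^{[n]}\otimes_\cB-$ is right $t$-exact by Lemma~\ref{lem:bimodule}.
So the connective part defined by $i$ is contained in the one defined by $j$.
By symmetry, the $t$-structures coincide.

The cofaces of $\cS^{[\bullet]}(X)$ are then $t$-exact, since those of $\cO^{[\bullet]}$ are flat.
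A totalization can be computed using only the injective maps of $\Delta$~\cite[Lem.~6.5.3.7]{HTT}.
Hence the limit inherits a $t$-structure for which $\omega$ is $t$-exact.
The last assertions follow because $\omega$ is conservative and preserves colimits.
\end{proof}

\begin{nota}
We write $\PT(X)^G$ for the heart of $\DT(X)^G$, and we put $h:=\pH^0\circ\tR$.
The functor $h$ commutes with filtered colimits and sends $\cT(X)$ into $\PT(X)^G$.
\end{nota}

\begin{lem}\label{lem:finite}
For $N\in\PT(X)^G$ and $q\in\Z$, the functor $\Hom(N,-[q])$ commutes with filtered colimits in the heart of $\cS(X)^G$.
\end{lem}

\begin{proof}
For $N'$ in the heart, $\map(N,N')$ is the totalization of a cosimplicial spectrum with terms
\[
\map(v_0^*\omega N,v_0^*\omega N')=\map(\omega N,\omega N'\otimes_\Lambda\cO^{[n]}).
\]
These terms commute with filtered colimits in $N'$, because $\omega N$ is compact.
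They lie in degrees $\ge0$, so $H^q$ of the totalization is computed by a finite partial totalization which does not depend on $N'$.
\end{proof}

\subsection{Coinduction}

Let $\omega_*$ be the right adjoint of $\omega$.
For $K\in\cS(X)$, the counit $\omega\tR R_*K=RR_*K\to K$ is adjoint to a map
\[
\theta_K\colon\tR R_*K\to\omega_*K .
\]

\begin{prop}\label{prop:coind}
If $K\in\Ind\PT(X)$, then $\omega_*K$ lies in the heart, and $\theta_K$ induces an isomorphism $h(R_*K)\simeq\omega_*K$.
\end{prop}

\begin{proof}
By~\eqref{eq:segal} for $\cE^{[\bullet]}$, the cosimplicial category $\cS^{[\bullet]}(X)$ satisfies the Beck--Chevalley condition.
Hence~\cite[Thm.~4.7.5.2]{HA}, applied to the opposite categories, gives
\[
\omega\omega_*K=v_{1,*}v_0^*K=\cE^{[1]}\otimes_\cB K .
\]
This object lies in the heart by Proposition~\ref{prop:t-str}, and so $\omega_*K$ does.

On the other hand, $\omega\tR R_*K=\cB\otimes K=\cB^{[1]}\otimes_\cB K$.
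Under these identifications, $\omega\theta_K$ is the $\cB$-linear extension, for the vertex $1$, of the unit map $K\to\cE^{[1]}\otimes_\cB K$.
In other words, it is induced by $\cB^{[1]}\to\cE^{[1]}$.
The fibre $\cI$ of the latter map satisfies $\Gamma(\cI)=\tau^{\le-1}\cH$.
By Lemma~\ref{lem:bimodule}, the fibre $\cI\otimes_\cB K$ of $\omega\theta_K$ lies in perverse degrees $\le-1$.
So $\pH^0\theta_K$ is invertible.
\end{proof}

\section{The comparison theorem}\label{sect:comp}

We now combine Propositions~\ref{prop:inj} and~\ref{prop:coind}.
The variety $X$ is fixed throughout the argument.

\subsection{Construction of the comparison functors}

\begin{constr}
Let $\mathbf{A}(X)$ be Freyd's abelian category of finitely presented additive presheaves on the homotopy category of $\cT(X)$.
Every homological functor on $\cT(X)$ extends uniquely to an exact functor on $\mathbf{A}(X)$.
Following~\cite{IM}, the \emph{universal abelian factorization} $\cM_\cT(X)$ is the Serre quotient of $\mathbf{A}(X)$ by the kernel of the extension of $\pH^0\circ R$.
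For the motivic formalism, we denote it by $\cM(X;A)$.

Write $[-]\colon\cT(X)\to\cM_\cT(X)$ for the canonical homological functor.
Each object of $\cM_\cT(X)$ is the cokernel of some $[u]$, and so embeds in $[\mathrm{cone}(u)]$.
It is thus both a quotient and a subobject of objects of the form $[M]$.

We have $\omega\circ h=\pH^0\circ R$, and $\omega$ is faithful and exact on hearts.
Hence $h$ induces a faithful exact functor
\[
o_X\colon\cM_\cT(X)\to\PT(X)^G,\qquad o_X[M]=hM .
\]
Composing with the realization functor of the $t$-structure, we get a functor $D^b(\cM_\cT(X))\to\DT(X)^G$.
\qed
\end{constr}

\begin{thm}\label{thm:comp}
For every admissible formalism and every variety $X$, the functors
\[
o_X\colon\cM_\cT(X)\to\PT(X)^G\qquad\text{and}\qquad D^b(\cM_\cT(X))\to\DT(X)^G
\]
are equivalences.
\end{thm}

\subsection{Proof of the comparison theorem}

\begin{lem}\label{lem:envelope}
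Let $N\in\PT(X)^G$.
There is a filtered diagram $(M_\alpha)$ in $\cT(X)$ such that $J:=\colim_\alpha hM_\alpha$ has the following properties.
\begin{enumerate}
\item There is a monomorphism $N\to J$.
\item For every $M\in\cT(X)$, the functor $h$ induces a bijection $\colim_\alpha\Hom(M,M_\alpha)\to\Hom(hM,J)$.
\item We have $\Hom(N',J[q])=0$ for all $N'\in\PT(X)^G$ and all $q>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $\omega N$ in an injective object $I$ of $\Ind\PT(X)$, and write $R_*I=\colim_\alpha M_\alpha$ with $M_\alpha\in\cT(X)$.
By Proposition~\ref{prop:coind}, $J=\omega_*I$.

The embedding $\omega N\to I$ is adjoint to a map $N\to J$, and it factors through $\omega N\to\omega J$.
So $N\to J$ is a monomorphism, which proves (1).

By adjunction, the source of the map in (2) is $\Hom(RM,I)$ and its target is $\Hom(\pH^0RM,I)$.
By the definition of $\theta_I$, the map is given by $\pH^0$.
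It is bijective by Proposition~\ref{prop:inj}.

The same proposition gives $\Hom(N',J[q])=\Hom(\omega N'[-q],I)=0$ for $q>0$, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Being faithful and exact, $o_X$ reflects monomorphisms and zero morphisms.
We proceed in four steps.

First, we lift morphisms of the form $\varphi\colon hM\to hM'$.
Apply Lemma~\ref{lem:envelope} to $N=hM'$.
By (2), the monomorphism $hM'\to J$ and its composite with $\varphi$ are induced by morphisms $s\colon M'\to M_\alpha$ and $u\colon M\to M_\alpha$, for some $\alpha$.
By Lemma~\ref{lem:finite}, after increasing $\alpha$ we have $hs\circ\varphi=hu$.
The map $hs$ is a monomorphism, hence so is $[s]$.
The composite of $[u]$ with the projection onto the cokernel of $[s]$ is killed by $o_X$, hence is zero.
So $[u]=[s]\circ\psi$ for some $\psi\colon[M]\to[M']$, and then $o_X\psi=\varphi$.

Second, we prove that $o_X$ is full.
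Let $\varphi\colon o_XB\to o_XB'$ be a morphism.
Choose an epimorphism $[M]\to B$ and a monomorphism $B'\to[M']$.
By the first step, the composite $hM\to o_XB\to o_XB'\to hM'$ lifts to a morphism $\psi\colon[M]\to[M']$.
By faithfulness, $\psi$ kills the kernel of $[M]\to B$ and takes values in $B'$.
The induced morphism $B\to B'$ lifts $\varphi$.

Third, we prove that $o_X$ is essentially surjective.
By Lemmas~\ref{lem:envelope}(1) and~\ref{lem:finite}, every $N\in\PT(X)^G$ embeds in some $hM$.
Applying this also to $hM/N$, we write $N$ as the kernel of a morphism $hM\to hM'$.
This morphism lifts by the first step, so $N$ lies in the essential image.

Finally, we pass to derived categories.
We use the effaceability criterion of~\cite[Prop.~3.1.16]{BBDG}: since the $t$-structure is bounded, it suffices to show that every class in $\Hom(N',N[q])$, with $N,N'\in\PT(X)^G$ and $q>0$, is killed by a monomorphism $N\to N''$ in $\PT(X)^G$.
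By Lemma~\ref{lem:envelope}(3), the class dies in $\Hom(N',J[q])$.
By Lemma~\ref{lem:finite}, the monomorphism $N\to J$ factors through some $hM_\alpha$ in which the class already dies.
We take $N'':=hM_\alpha$.
\end{proof}

\begin{cor}\label{cor:main}
In settings \textup{(B)} and \textup{(L)}, for every variety $X$, the comparison functor
\[
D^b(\cM(X;A))\to\Dg(X;\Lambda)^G
\]
is an equivalence of stable $\infty$-categories.
The realization thus factors through $D^b(\cM(X;A))$, compatibly with the six operations.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:adm} and~\ref{thm:comp} with Proposition~\ref{prop:six}.
\end{proof}

\begin{rem}
The operations on $D^b(\cM(X;A))$ are obtained here by transport of structure.
Those among $f^*$, $f_*$, $f_!$, $f^!$ and their shifts which are perverse $t$-exact commute with $h$, so on hearts they are the functors given by the universal property.
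In setting (B) with $\Lambda=\Q$, our $o_X$ is the functor of~\cite[\S~5.1]{JT}, which is shown there to commute with the operations of~\cite{IM,Ter}.
\end{rem}

\begin{rem}\label{rem:sharp}
Regularity cannot be dropped in setting (B).
Let $\Lambda$ be any commutative Noetherian ring, and take $X=\Spec(k)$.
Every finitely generated $\Lambda$-module is the cokernel of a matrix, so it underlies an object of $\cM(k;\Lambda)$.
On the other hand, the thick subcategory generated by the realizations of motives consists of perfect complexes.
An equivalence compatible with the forgetful functors thus forces every finitely generated module to be perfect, so $\Lambda$ is regular.
\end{rem}

\section{Applications and complements}\label{sect:appl}

We first apply Theorem~\ref{thm:comp} to formalisms that already have a perverse $t$-structure, and then turn to uniqueness.

\subsection{Integral Nori motives as modules}

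\begin{prop}\label{prop:recognition}
Let $(\cT,R)$ be admissible.
Suppose that each $\cT(X)$ has a $t$-structure for which $R$ is perverse $t$-exact and conservative, and that $D^b(\cT(k)^\heartsuit)\to\cT(k)$ is an equivalence.
Then, for every $X$, both functors
\[
D^b(\cT(X)^\heartsuit)\to\cT(X)\xrightarrow{\ \tR\ }\DT(X)^G
\]
are equivalences.
\end{prop}

\begin{proof}
The functor $\tR$ is $t$-exact, and the equivalence $o_X$ factors as
\[
\cM_\cT(X)\to\cT(X)^\heartsuit\to\PT(X)^G .
\]
The first functor is essentially surjective and the second is faithful, so both are equivalences.
By Theorem~\ref{thm:comp}, the composite in the statement is an equivalence.
Hence $\tR$ is essentially surjective for every $X$, and it is an equivalence for $X=\Spec(k)$.
Full faithfulness in general follows from Proposition~\ref{prop:six} and the formula $\map(M,M')=\Gamma(a_{X,*}\Homint(M,M'))$.
\end{proof}

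Let $k\subset\CC$.
We recall the following facts from~\cite{RT}.
\begin{enumerate}
\item[(i)] The Betti realization factors through morphisms of six functor formalisms
\[
\DAct(X;\Z)\xrightarrow{\ \rho\ }\DN(X,\Z)\xrightarrow{\ R'\ }\Dc(X;\Z),
\]
and the image of $\rho$ generates $\DN(X,\Z)$ as a thick subcategory.
\item[(ii)] The category $\DN(X,\Z)$ has a perverse $t$-structure for which $R'$ is $t$-exact and conservative.
\item[(iii)] The category $\DN(k,\Z)$ is the bounded derived category of Nori's abelian category of integral motives.
The latter consists of the finitely generated representations of a flat affine group scheme $G'$ over $\Z$, and it is the universal abelian factorization of $H^0\circ R$ on $\DAct(k;\Z)$; see also~\cite[Ch.~9, Cor.~10.1.7]{HMS}.
\end{enumerate}

\begin{thm}\label{thm:RT}
For every variety $X$ over $k\subset\CC$, there are $t$-exact equivalences
\[
D^b(\cM(X;\Z))\simeq\Dg(X;\Z)^G\simeq\DN(X,\Z)
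\]
compatible with the six operations.
In particular, $\DN(X,\Z)$ is the bounded derived category of its perverse heart, and this heart is $\cM(X;\Z)$.
\end{thm}

\begin{proof}
By (i), $\cT':=\DN(-,\Z)$ is a realized formalism with $D^b_{\cT'}=\Dg(-;\Z)$, so it satisfies (A1) and (A2).
For a representation $V$ of $G'$ we have $\mathrm{RHom}_{G'}(V,\cO(G'))=\mathrm{RHom}_\Z(V,\Z)$.
By (iii), $\cB':=R'_*\Z$ is therefore the regular representation.
Thus (A3) holds, and the Galois groupoid of $\cT'$ is $G'$.
Proposition~\ref{prop:recognition} gives $\DN(X,\Z)\simeq\Dg(X;\Z)^{G'}$.

The algebra map $\rho\cB\to\cB'$ induces a homomorphism $G'\to G$.
It also induces a morphism between the cosimplicial categories of Construction~\ref{constr:G}, given in degree $n$ by extension of scalars along $\cO(G^n)\to\cO(G'^n)$.
In the limit we get functors $\Dg(X;\Z)^G\to\Dg(X;\Z)^{G'}$ compatible with the six operations.

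For $X=\Spec(k)$, the induced functor on hearts is the canonical functor from $\cM(k;\Z)$ to Nori's category.
It is an equivalence by (iii).
A flat affine group scheme over $\Z$ is determined by its finitely generated representations and their forgetful functor, so $G'\to G$ is an isomorphism, as in~\cite{CG}.
The morphism of cosimplicial categories is therefore an equivalence for every $X$.
We conclude by Corollary~\ref{cor:main}.
\end{proof}

\subsection{Uniqueness of the comparison}

We end in setting (B) with $\Lambda=\Q$, and write $\cM(X)$ for $\cM(X;\Q)$.
Autoequivalences of a six functor formalism are understood as in~\cite[\S~6.2]{JT}.
They are systems of symmetric monoidal triangulated equivalences commuting with inverse images, and hence with the adjoints of these.

\begin{thm}\label{thm:unique}
Every autoequivalence $F$ of $X\mapsto D^b(\cM(X))$ is perverse $t$-exact.
Consequently, $F$ is isomorphic to the identity, and any two equivalences of six functor formalisms $D^b(\cM(-))\to\Dg(-;\Q)^G$ are isomorphic.
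\end{thm}

\begin{proof}
We start with $X=\Spec(k)$.
If $V\in\cM(k)$ has rank $r$, then $\bigwedge^{r+1}V=0$, and so $\bigwedge^{r+1}\omega FV=0$ in $D^b(\Q)$.
A non-zero graded vector space placed in odd degree has no vanishing exterior power.
Hence $\omega FV$ has cohomology in even degrees only.
For a short exact sequence in $\cM(k)$, all connecting maps in the long exact sequence for $H^*\omega F$ therefore vanish.
So each $H^q\omega F$ is an exact functor on $\cM(k)$.
It follows that the class of objects $V\in\cM(k)$ with $FV\in\cM(k)$ is stable under finite sums and subquotients.

By Nori's theorem~\cite[\S\S~9.2--9.3]{HMS}, $\cM(k)$ is generated under these operations by the Tate twists of the motives $H^n(Y,Z)$, where $Z\subset Y$ is a closed pair whose relative cohomology is concentrated in degree $n$.
Such a motive equals $a_{Y,*}j_!\one[n]$, where $j$ is the inclusion of $Y\setminus Z$.
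So $F$ fixes it up to isomorphism.
This applies in particular to $\Q(-1)=H^1(\mathbb{G}_m,\{1\})$, so $F$ also fixes the Tate twists of these motives.
Thus $F$ preserves $\cM(k)$, and it is a $t$-exact equivalence over $\Spec(k)$.

Now let $K\in D^b(\cM(X))$.
Since $F$ commutes with $s_x$, we have $H^q(s_xFK)=0$ if and only if $H^q(s_xK)=0$.
So the sheaves $H^q(\omega FK)$ and $H^q(\omega K)$ have the same support.
By (F1), $F$ preserves and reflects perverse connectivity.
Being an equivalence, it is $t$-exact.

The last assertions follow from the triviality of $t$-exact autoequivalences, proved in~\cite[\S~6.2]{JT}.
\end{proof}

\end{document}
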